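\documentclass[reprint,amsmath,amssymb,aps,pre,onecolumn]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Condensation of interacting bosons induced by heterogeneous couplings on scale-invariant structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study repulsive bosons on the weighted branching structures $G(m,\theta)$. For the Bose-Hubbard model at any positive temperature and any finite repulsion, we prove that the gas condenses at large chemical potential if the couplings are heterogeneous, and never condenses if they are homogeneous. The same holds for normalized hopping with a repulsion inversely proportional to the degree, where the sign of one explicit quantity decides the phase. With normalized hopping and uniform repulsion, the condensate of the ideal gas is destroyed, however weak the repulsion and however large the spectral dimension.
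\end{abstract}

\maketitle

\section{Introduction}

The geometry of a network of traps can induce Bose-Einstein condensation (BEC). For ideal gases this is a spectral problem, and it has been analyzed on combs, perturbed lattices and scale-free graphs~\cite{Burioni01,Fidaleo,XWZ}. Yang, Xie and Zhang~\cite{YXZ} showed that the strengths of the couplings matter as well. They solved the normalized hopping spectrum on a family of weighted trees $G(m,\theta)$. They found that the spectral dimension exceeds $2$, and the ideal gas condenses, exactly when the weight parameter $\theta$ is positive.

Less is known once the particles interact. The Bose-Hubbard model has been treated by mean-field theory on scale-free networks~\cite{Halu} and by the cavity method on the Bethe lattice~\cite{Semerjian}. There are exact results for the complete graph~\cite{BruDorlas}, for the ground-state energy at large coordination number~\cite{Farhat}, for hard-core ground states on stars and wheels~\cite{Mate}, and for a flat-band ground state on a tree~\cite{Katsura}. At positive temperature, BEC has been proved for half-filled hard-core bosons on cubic lattices by reflection positivity~\cite{Aizenman}, and a recent preprint treats the dilute hard-sphere gas in three dimensions~\cite{OpenAI}. For classical spins on graphs, continuous symmetry breaking is tied to transience on the average~\cite{Cassi,BCV}.

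However, none of these results covers interacting bosons on $G(m,\theta)$, which is sparse, has unbounded degrees and has no translation symmetry. Here we settle whether heterogeneous couplings still produce BEC in the presence of repulsion, working with the exact Gibbs state. We show that each large hub carries an almost classical field, and that the growing couplings lock the phases of these fields. The method combines the substitution of coherent states for single modes~\cite{LSY} with the idea that measurement and feedback can lower a free energy only by a limited amount~\cite{Sagawa}. As in Dyson's hierarchical model~\cite{Dyson}, order follows because the losses at successive scales are summable.

The paper proceeds as follows. Section~\ref{pre} collects the geometry. Section~\ref{model} defines three interacting models and states the results. Section~\ref{cond} proves condensation and Sec.~\ref{uncond} proves its absence. Three general inequalities are derived in the Appendix.

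\section{Preliminary}\label{pre}

Fix integers $m\ge1$ and $\theta\ge0$, and put
\begin{equation}
w=\theta m+1,\qquad s=w+m,\qquad \ell=w+2m .
\end{equation}
The tree $G^{(0)}$ of Ref.~\cite{YXZ} consists of two \emph{roots} joined by an edge of weight $1$. To pass from $G^{(t)}$ to $G^{(t+1)}$, each edge of weight $c$ adds $mc$ new leaves to each of its ends, attached with weight $1$, and its own weight becomes $wc$. The couplings are homogeneous for $\theta=0$. We write $c_{xy}$ for the weights and $d_x=\sum_yc_{xy}$ for the degrees.

The \emph{age} of a vertex is the number of steps since its creation. Its \emph{parent} is the vertex to which it was attached, and it is a \emph{child} of that vertex. Each root serves as the parent of the other but is not counted as a child. By induction, a vertex $v$ of age $k$ with parent $v'$ has
\begin{equation}
d_v=s^k,\qquad c_{vv'}=w^k ,
\end{equation}
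and it has $ms^{k-j-1}$ children of each age $j<k$. These carry the share $p_j$ of $d_v$, where
\begin{equation}
p_j=\frac ms\Big(\frac ws\Big)^j,\qquad \sum_{j\ge J}p_j=\Big(\frac ws\Big)^J .
\end{equation}
The tree $G^{(t)}$ has $N_t=2(\ell^t+\theta+1)/(\theta+2)$ vertices, of which $2m\ell^{t-k-1}$ have age $k<t$. Its total degree is $2\ell^t$. A vertex of age $k$ and its descendants form a \emph{branch} $B_k$, which depends only on $k$ and has $N_k/2$ vertices.

We need two counting facts. Call the edge $vv'$ \emph{regular} if the age of $v'$ is at most twice that of $v$. Call a vertex regular if all edges on its path to the roots are regular. There are at most $2\ell^{t-k'}s^{k'-k}$ vertices of age $k$ with a parent of age $k'$, and the branch of each contains at most $\ell^{k-k_0}$ vertices of age $k_0\le k$. Summing over $k\ge k_0$ and $k'>2k$ shows that the irregular fraction of the vertices of age $k_0$ is $O((s/\ell)^{k_0})$. Hence, for large $k_0$ and all $t>k_0$,
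\begin{equation}\label{regular}
\#\{\text{regular vertices of age }k_0\}\ge m\ell^{t-k_0-1}.
\end{equation}

Next, the $n$th generation below a vertex of age $k$ has total degree $m^ns^{k-n}\binom kn\le s^tt^n$. A ball of radius $D$ lies within $2D$ generations below one vertex or below the two roots. Its total degree is therefore at most $2s^t(t+1)^{2D}=o(\ell^t)$. Since $D$ is arbitrary,
\begin{equation}\label{far}
\sum_{x,y}\frac{d_xd_y}{1+\operatorname{dist}(x,y)}=o(N_t^2).
\end{equation}

\section{Interacting tight-binding models on $G(m,\theta)$}\label{model}

Let $a_x$ be boson annihilation operators, $n_x=a_x^\dagger a_x$ and $\phi_x=a_x/\sqrt{M_x}$. We consider
\begin{equation}\label{H}
H=\sum_{\text{edges }xy}c_{xy}(\phi_x-\phi_y)^\dagger(\phi_x-\phi_y)
+\sum_x\Big[\frac{U_x}2n_x(n_x-1)-\mu n_x\Big]
\end{equation}
with $U>0$ and three choices of $M_x$ and $U_x$:
\[
\text{I: } M_x=1,\ U_x=U;\qquad
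\text{II: } M_x=d_x,\ U_x=U/d_x;\qquad
\text{III: } M_x=d_x,\ U_x=U .
\]
Model I is the Bose-Hubbard model built on the unnormalized Hamiltonian of Ref.~\cite{YXZ}. Models II and III have the normalized hopping $t_{xy}=c_{xy}/\sqrt{d_xd_y}$ of that paper, with the bottom of the spectrum shifted to $0$. Model II describes a contact interaction in traps of volume $d_x$. We write $\mathcal L\ge0$ for the one-particle matrix of the first sum in Eq.~(\ref{H}).

Let $\rho$ be the Gibbs state on $G^{(t)}$ at temperature $T=1/\beta>0$. Denote its averages by $\av{\cdot}$ and put $\|A\|^2=\av{A^\dagger A}$. All parameters are fixed as $t\to\infty$. Constants $C$ may depend on them, but not on $t$, on vertices or on ages.

The occupation of the one-particle ground state is
\begin{equation}\label{N0}
\mathcal N_0=\frac{\sum_{x,y}M_xM_y\av{\phi_x^\dagger\phi_y}}{\sum_xM_x}.
\end{equation}
We say that the gas \emph{condenses} if $\liminf \mathcal N_0/N_t>0$. We say that it has \emph{no condensate} if the largest eigenvalue $\gamma_{\max}$ of $\gamma_{xy}=\av{a_x^\dagger a_y}$ is $o(N_t)$.

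\subsection{Results}

Consider model I or II, and put $\kappa=0$ or $\kappa=1$ respectively. Let $H_{B_j}$ contain the on-site terms and inner edges of a branch $B_j$ with top vertex $o$. Replacing the parent of $o$ by a complex number $z$ gives
\begin{equation}
H_j(z)=H_{B_j}+w^j(\phi_o-z)^\dagger(\phi_o-z),\qquad F_j(z)=-T\ln\Tr e^{-\beta H_j(z)} .
\end{equation}
With $g_j(z)=w^{-j}[F_j(z)-F_j(0)]$ and $V(z)=\frac U2|z|^4-\mu|z|^2$, define
\begin{equation}\label{W}
W(z)=\sum_{j\ge0}p_jg_j(z)+\kappa V(z),\qquad \Lambda=\inf_{z\ne0}\frac{W(z)}{|z|^2}.
\end{equation}
Each term involves only a finite branch, and we show below that the series converges geometrically.

\medskip\noindent\textbf{Result 1.} \emph{Let $\theta\ge1$. In models I and II the gas condenses whenever $\Lambda<0$. This condition holds}

(a) \emph{for any $U>0$ and $T>0$, at all sufficiently large $\mu$;}

(b) \emph{for any $\mu>0$ and $T>0$, at all sufficiently small $U>0$.}

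\noindent\emph{If $\Lambda<0$ and $W$ is minimal on a single circle $|z|=r_*$, then $\av{\phi_x^\dagger\phi_y}\to r_*^2$ as the ages of two distinct regular vertices $x,y$ tend to infinity, uniformly in $t$.}

\medskip\noindent\textbf{Result 2.} \emph{For any $U>0$ and $T>0$ there is no condensate}

(a) \emph{in models I and II, if $\mu<0$;}

(b) \emph{in models I and II, if $\theta=0$;}

(c) \emph{in model II, if $\Lambda>0$;}

(d) \emph{in model III, for all $m$, $\theta$ and $\mu$.}

\medskip
Thus, at every repulsion and temperature, models I and II have a condensation transition if and only if $\theta\ge1$. For model II with $\theta\ge1$, the phase is determined at every point where $\Lambda\neq0$.

\subsection{Basic inequalities}

On a finite graph the quartic term makes all the traces below converge. The off-diagonal entries of $H$ in the occupation basis are nonpositive, so $e^{-\beta H}$ has nonnegative entries. Hence every product of operators $a_x$ and $a_y^\dagger$ has a nonnegative average. We call this property \emph{positivity}.

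We also use three inequalities proved in the Appendix. The first is a form of the energy-entropy balance~\cite{Fannes},
\begin{equation}\label{EEB}
\av{A^\dagger[A,H]}\le T\av{[A,A^\dagger]} .
\end{equation}
The second holds for models I and II, on the whole tree and on an isolated branch:
\begin{equation}\label{mom}
\|\phi_x\|\le C,\qquad \|\phi_x\phi_y\|\le C\qquad\text{for all }x,y .
\end{equation}
In particular the total particle number is $O(N_t)$, so Result 1 gives a positive condensed fraction.

The third concerns measurements, which we use only to build trial states. For a state $\sigma$ write $\sigma(A)=\Tr\sigma A$ and $\|A\|_\sigma^2=\sigma(A^\dagger A)$. The free energy $F(\sigma)=\sigma(H)-TS(\sigma)$, where $S$ is the von Neumann entropy, is minimized by $\rho$. Take orthonormal modes $b_i=\sum_xu_i(x)a_x$ with real $u_i$, and project them on coherent states $|\zeta\rangle$:
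\[
|\zeta\rangle\langle\zeta|\,\rho\,|\zeta\rangle\langle\zeta|=P(\zeta)\,\sigma_\zeta,\qquad \Tr\sigma_\zeta=1 .
\]
Here $P$ is a probability density with respect to $\prod_id^2\zeta_i/\pi$, and $\E$ denotes its average. Moments of $\zeta$ are antinormally ordered moments of the $b_i$. The law of any subset of the $\zeta_i$ does not depend on which other modes are measured. With $q_x=\sum_iu_i(x)^2\le1$, we have $\E\,\sigma_\zeta(n_x)=\av{n_x}+q_x$ and
\begin{equation}\label{cost}
\E F(\sigma_\zeta)-F(\rho)\le\sum_i\Big[u_i\cdot(\mathcal L-\mu)u_i+T+T\ln\big(1+\av{b_i^\dagger b_i}\big)\Big]+\sum_xU_xq_x\big(2\av{n_x}+q_x\big).
\end{equation}
This remains true if $H$ contains a term linear in $a_x$ and $a_x^\dagger$. We call the left side the \emph{cost} of the measurement. For any states $\sigma'_\zeta$ we have $F(\sigma'_\zeta)\ge F(\rho)$, so the cost also bounds $\E[F(\sigma_\zeta)-F(\sigma'_\zeta)]$.

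Finally, we check that $W$ is well defined. Using the Gibbs state of $H_j(0)$ as a trial state gives $g_j\le|z|^2$. Also, $F_j(z)$ is at least the free energy of $H_{B_j}$, which is at least $F_j(0)-Cw^j$ by Eq.~(\ref{mom}). Thus
\begin{equation}\label{g}
-C\le g_j(z)\le|z|^2 .
\end{equation}
So $W$ is continuous, depends only on $|z|$, and vanishes at $0$. For a leaf, $(a-z)^\dagger(a-z)\ge|z|^2/2-a^\dagger a$ gives $g_0\ge|z|^2/2-C$. Therefore $W\to\infty$ as $|z|\to\infty$, and $W$ attains its minimum at some $z_*$.

\section{Condensed gas on $G(m,\theta)$}\label{cond}

In this section $\theta\ge1$, so $w\ge2$, and the model is I or II. We write $\epsilon_k$ for any quantity bounded by $Ce^{-ck}$ with $c>0$. All ages $k$ are taken large enough that
\[
J=J(k)=\Big\lfloor \frac{k\ln w}{4\ln s}\Big\rfloor\ge1 .
\]
Note that $J\le k/4$. A child of a vertex of age $k$ is called \emph{young} if its age is less than $J(k)$.

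\subsection{The classical field of a hub}

For $v$ of age $k$, define
\begin{equation}
\Psi_v=\frac1{d_v}\sum_{x\text{ young child of }v}c_{vx}a_x\quad\text{(model I)},\qquad \Psi_v=\phi_v\quad\text{(model II)}.
\end{equation}
Write $\Psi_v=\lambda_vb_v$, where $b_v$ is a normalized mode. Then $\lambda_v^2\le w^J/s^k\le\epsilon_k$. Modes of different vertices have disjoint supports. We claim that
\begin{equation}\label{slave}
\|\phi_v-\Psi_v\|\le\epsilon_k .
\end{equation}
Only model I needs a proof. Put $A=a_v-\Psi_v$, so that $\|A\|\le C$ and $[A,A^\dagger]\le2$. We have
\begin{equation}\label{eom}
[\phi_x,H]=\frac1{M_x}\sum_yc_{xy}(\phi_x-\phi_y)+U\phi_x^\dagger\phi_x^2-\mu\phi_x .
\end{equation}
Thus $[A,H]$ equals $d_vA$ plus three kinds of terms.
\begin{itemize}
\item The neighbors of $v$ other than its young children have total weight $d_v(w/s)^J$. They contribute a term of norm at most $Cd_v(w/s)^J$.
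\item The hopping part of $[\Psi_v,H]$ has norm at most $Cs^J$, since young children have degree less than $s^J$.
\item The on-site terms contribute $O(1)$ to $\av{A^\dagger[A,H]}$, since $|\av{A^\dagger a_x^\dagger a_x^2}|\le\|a_xA\|\,\|a_x^2\|\le C$.
\end{itemize}
Equation~(\ref{EEB}) now gives $\|A\|^2\le C[(w/s)^J+s^{J-k}]$, which is Eq.~(\ref{slave}).

Measuring all the modes $b_v$ defines random variables $Z_v=\lambda_v\zeta_v$ on one probability space. By Eq.~(\ref{mom}), $\E|Z_v|^4\le C$. To study their joint law we measure fewer modes: either $b_v$ alone, or $b_v$ and $b_{v'}$ for a regular edge $vv'$. In both cases
\begin{equation}\label{budget}
\E F(\sigma_\zeta)-F(\rho)\le Cw^{k/2}.
\end{equation}
Indeed, in Eq.~(\ref{cost}) we have $u_i\cdot\mathcal Lu_i\le s^{J(2k)}\le w^{k/2}$, $\av{b_i^\dagger b_i}\le Cs^{2k}$ and $U_x\av{n_x}\le C$.

For each vertex $x\in\{v,v'\}$ whose mode is measured, we also have
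\begin{equation}\label{class}
\E\|\phi_x-Z_x\|_{\sigma_\zeta}^2\le\epsilon_k .
\end{equation}
In model II the left side vanishes. In model I, $v$ is not a young child of $v'$, because $J(2k)<k$. So $x$ lies outside the supports of the measured modes, and the left side equals $\|\phi_x-\Psi_x\|^2+\lambda_x^2$.

\subsection{Amplitude}

Measure $b_v$ alone, and abbreviate $\sigma=\sigma_\zeta$ and $Z=Z_v$. Let $R$ consist of $v$ and the branches of its young children. Define $\sigma'$ as the product of
\begin{itemize}
\item the restriction of $\sigma$ to the complement of $R$;
\item the coherent state with $\phi_v=z_*$;
\item the Gibbs state of $H_j(z_*)$ on each young branch of age $j$.
\end{itemize}
We estimate $F(\sigma)-F(\sigma')$. By subadditivity, $S(\sigma)$ is at most the sum of the entropies of its restrictions to these pieces. The contributions of the complement of $R$ cancel.

The edges leaving $R$ have total weight $d_v(w/s)^J$. Their energy is nonnegative in $\sigma$, and its average in $\sigma'$ is at most $Cd_v(w/s)^J$.

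The site $v$ contributes at least $\kappa d_v[V(Z)-V(z_*)]-C$. In model II this holds because $v$ is in a pure coherent state in both $\sigma$ and $\sigma'$. In model I it holds because the free energy of one site is bounded below.

A young branch with top vertex $x$ of age $j$, together with the edge $xv$, contributes exactly $F_j(z_*)$ in $\sigma'$. In $\sigma$ we use
\[
\|\phi_x-\phi_v\|_\sigma^2\ge\|\phi_x-Z\|_\sigma^2-2\|\phi_x-Z\|_\sigma\|\phi_v-Z\|_\sigma .
\]
The variational principle for $H_j(Z)$ and Eq.~(\ref{class}) show that the average contribution is at least $\E F_j(Z)-w^j\epsilon_k$.

The young branches of age $j$ have total edge weight $d_vp_j$. Adding all contributions, and restoring the terms $j\ge J$ by Eq.~(\ref{g}), we obtain
\[
\E[F(\sigma)-F(\sigma')]\ge d_v\big[\E W(Z)-W(z_*)-\epsilon_k\big].
\]
Together with Eq.~(\ref{budget}), this gives
\begin{equation}\label{amp}
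\E W(Z_v)-\min W\le\epsilon_k .
\end{equation}
Suppose now that $\Lambda<0$, that is, $\min W<0$. Choose $r>0$ such that $W$ has no minimizer in $|z|\le r$. Markov's inequality gives
\begin{equation}\label{small}
\operatorname{Prob}(|Z_v|\le r)\le\epsilon_k .
\end{equation}

\subsection{Phase}

Let $vv'$ be regular, and measure $b_v$ and $b_{v'}$. Conjugate $\sigma_\zeta$ by $\exp(i\alpha\sum_xn_x)$, where $x$ runs over the branch of $v$ and $\alpha$ may depend on $\zeta$. This preserves the entropy. Since the graph is a tree, it changes only the hopping energy $-2w^k\Re\sigma_\zeta(\phi_{v'}^\dagger\phi_v)$ of one edge. Choosing the best $\alpha$ and using Eq.~(\ref{budget}), we find
\begin{equation}\label{twist}
2w^k\,\E\Big[|\sigma_\zeta(\phi_{v'}^\dagger\phi_v)|-\Re\sigma_\zeta(\phi_{v'}^\dagger\phi_v)\Big]\le Cw^{k/2}.
\end{equation}
The growth of the couplings makes the average in Eq.~(\ref{twist}) exponentially small. By Eq.~(\ref{class}) and the Cauchy-Schwarz inequality,
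\[
\E|\sigma_\zeta(\phi_{v'}^\dagger\phi_v)-\bar Z_{v'}Z_v|\le\epsilon_k .
\]
With $e_v=Z_v/|Z_v|$, it follows that $\E\big[|Z_vZ_{v'}|\,|e_v-e_{v'}|^2\big]\le\epsilon_k$. Equation~(\ref{small}), applied to $v$ and $v'$, removes the weight:
\begin{equation}\label{lock}
\big(\E|e_v-e_{v'}|^2\big)^{1/2}\le\epsilon_k .
\end{equation}

\subsection{Condensate}

Let $x\ne y$ be regular vertices of age at least $k$. Ages increase strictly along the paths from $x$ and $y$ to the roots. Summing Eq.~(\ref{lock}) along these paths, and over the edge between the roots, gives $(\E|e_x-e_y|^2)^{1/2}\le\epsilon_k$. The modes $b_x$ and $b_y$ are orthogonal, so $\av{\Psi_x^\dagger\Psi_y}=\E\bar Z_xZ_y$. Equation~(\ref{slave}) and the bound on fourth moments then yield
\begin{equation}\label{odlro}
\big|\av{\phi_x^\dagger\phi_y}-\E|Z_xZ_y|\big|\le\epsilon_k .
\end{equation}
Fix $k_0$ large. By Eqs.~(\ref{small}) and (\ref{odlro}), $\av{\phi_x^\dagger\phi_y}\ge r^2/2$ for all distinct regular vertices of age $k_0$. All other terms in Eq.~(\ref{N0}) are nonnegative by positivity. Since $M_x\ge1$ and $\sum_xM_x\le2\ell^t$, Eq.~(\ref{regular}) gives
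\begin{equation}
\liminf_{t\to\infty}\frac{\mathcal N_0}{N_t}\ge\frac{(\theta+2)\,m^2r^2}{8\,\ell^{2k_0+2}}>0 .
\end{equation}

If the minimizers of $W$ form one circle, Eq.~(\ref{amp}) shows that $|Z_v|\to r_*$ in probability as $k\to\infty$. The fourth moments are bounded, so Eq.~(\ref{odlro}) gives the limit $r_*^2$ stated in Result 1.

\subsection{Explicit conditions}

A leaf has levels $E_n=(1-\mu)n+Un(n-1)/2$, with Gibbs probabilities $P_n$. Second-order perturbation theory gives $g_0(z)=(1-\chi)|z|^2+o(|z|^2)$, where
\begin{equation}\label{chi}
\chi=\sum_{n\ge0}(n+1)\frac{P_n-P_{n+1}}{E_{n+1}-E_n}.
\end{equation}
The quotient is read as $\beta P_n$ when the two levels coincide. Bounding all other $g_j$ by $|z|^2$, we see that $\Lambda<0$ as soon as
\begin{equation}\label{leaf}
\frac{m}{\theta m+m+1}\,\chi+\kappa\mu>1 .
\end{equation}
All terms in Eq.~(\ref{chi}) are positive. For $\mu>1$ keep only $n_*=\lceil(\mu-1)/U\rceil$. Then $0\le E_{n_*+1}-E_{n_*}<U$ and $E_{n_*\pm i}-E_{n_*}\ge Ui(i-1)/2$. Hence
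\[
\chi\ge\frac{(n_*+1)(1-e^{-\beta U})}{U\big(1+2\sum_{i\ge1}e^{-\beta Ui(i-1)/2}\big)} ,
\]
which tends to infinity with $\mu$. This proves (a).

For (b), fix $j$ so large that $w^j<\mu N_j/2$. On $B_j$ consider the classical energy
\[
\mathcal E(\psi)=\sum_{\text{edges }xy}c_{xy}|\psi_x-\psi_y|^2+w^j|\psi_o|^2+\sum_xM_x\big(\tfrac12|\psi_x|^4-\mu|\psi_x|^2\big).
\]
Small constant functions have negative energy, so $\mathcal E$ has a nonzero minimizer $\psi^*\ge0$. By the Euler-Lagrange equation, a zero of $\psi^*$ would spread to its neighbors. Hence $\psi^*_o>0$.

The Berezin-Lieb inequality~\cite{Simon} bounds $\Tr e^{-\beta H_j(0)}$ by the phase-space integral of $e^{-\beta H^{\rm up}}$, where $H^{\rm up}$ is the antinormal symbol of $H_j(0)$. At $\phi=\psi/\sqrt U$ we have $UH^{\rm up}=\mathcal E(\psi)+O(U)(1+|\psi|^2)$. Laplace's method gives $UF_j(0)\ge\mathcal E(\psi^*)-o(1)$ as $U\to0$. For fixed $\xi>0$, the coherent trial state $\phi=\psi^*/\sqrt U$ gives
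\[
UF_j(\xi/\sqrt U)\le\mathcal E(\psi^*)+w^j(\xi^2-2\xi\psi_o^*).
\]
Using Eq.~(\ref{g}) for the other ages, we obtain
\[
\limsup_{U\to0}UW(\xi/\sqrt U)\le\xi^2+\tfrac12\xi^4-2p_j\psi_o^*\xi .
\]
The right side is negative for small $\xi$. This completes the proof of Result 1.

\section{Uncondensed gas on $G(m,\theta)$}\label{uncond}

\subsection{Negative chemical potential}

By positivity, $\gamma$ has a normalized top eigenvector $u\ge0$. Apply Eq.~(\ref{EEB}) to $A=\sum_xu(x)a_x$. The interaction contributes a nonnegative amount, again by positivity. So $\gamma_{\max}\,u\cdot(\mathcal L-\mu)u\le T$. For $\mu<0$ this gives $\gamma_{\max}\le T/|\mu|$, which proves Result 2(a).

\subsection{Homogeneous couplings}

We follow the Mermin-Wagner argument~\cite{MW,Cassi}, which rests on Bogoliubov's inequality: for Hermitian $\Gamma$,
\begin{equation}\label{Bog}
|\av{[\Gamma,A]}|^2\le\frac\beta2\av{AA^\dagger+A^\dagger A}\,\av{[\Gamma,[H,\Gamma]]}.
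\end{equation}
Suppose that
\begin{equation}\label{stiff}
c_{uv}\av{\phi_u^\dagger\phi_v}\le C\qquad\text{on every edge }uv .
\end{equation}
Let $x,y$ be at distance $D\ge1$. Take $\Gamma=\sum_u\alpha_un_u$, where $\alpha_u$ goes linearly from $1$ to $0$ along the path from $x$ to $y$ and is constant across all other edges. Then
\[
\av{[\Gamma,[H,\Gamma]]}=2\sum_{\text{edges }uv}c_{uv}(\alpha_u-\alpha_v)^2\av{\phi_u^\dagger\phi_v}\le C/D .
\]
In models I and II take $A=\phi_x^\dagger\phi_y$. Equations~(\ref{mom}) and (\ref{Bog}) give $\av{\phi_x^\dagger\phi_y}^2\le C/D$. Hence, by Eq.~(\ref{far}),
\begin{equation}\label{HS}
\gamma_{\max}^2\le\sum_{x,y}\gamma_{xy}^2\le C\sum_{x,y}\frac{d_xd_y}{1+\operatorname{dist}(x,y)}=o(N_t^2).
\end{equation}
For $\theta=0$ all weights equal $1$, so Eq.~(\ref{stiff}) follows from Eq.~(\ref{mom}). This proves Result 2(b).

\subsection{Model II with $\Lambda>0$}

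Measure $a_v$ at a vertex of age $k$, and put $Z=\zeta/\sqrt{d_v}$. The cost is at most $C(k+1)$. Let $\sigma'$ agree with $\sigma=\sigma_\zeta$ outside the branch of $v$, with the vacuum at $v$ and the Gibbs states of $H_j(0)$ on the branches of \emph{all} its children. In $\sigma$, the site $v$ is in the coherent state $\phi_v=Z$. Subadditivity and the variational principle give
\begin{align*}
F(\sigma)-F(\sigma')&\ge d_vV(Z)+d_v\sum_{j<k}p_jg_j(Z)+w^k\big(|Z|^2-2|Z|\,|\sigma(\phi_{v'})|\big)\\
&\ge d_vW(Z)-2w^k|Z|\,|\sigma(\phi_{v'})| .
\end{align*}
The second line uses $d_v\sum_{j\ge k}p_jg_j(Z)\le w^k|Z|^2$. Averaging, we get
\[
\Lambda s^k\,\E|Z|^2\le C(k+1)+2w^k(\E|Z|^2)^{1/2}\|\phi_{v'}\| .
\]
Since $\|\phi_v\|^2\le\E|Z|^2$, it follows that
\[
\|\phi_v\|^2\le C(k+1)s^{-k}+C(w/s)^{2k}\|\phi_{v'}\|^2 .
\]
Let $Y_k$ be the maximum of $\|\phi_v\|^2$ over vertices of age at least $k$. The last inequality gives $Y_k\le C(k+1)s^{-k}+C(w/s)^{2k}Y_k$. So $Y_k\le C(k+1)s^{-k}$ for large $k$, and Eq.~(\ref{mom}) covers the remaining ages. Thus $w^kY_k\le C$. This is Eq.~(\ref{stiff}), and Result 2(c) follows.

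The case $\Lambda>0$ does occur. Let $\mu<0$ and $z>0$, and work in the Gibbs state of $H_j(z)$, where positivity still holds. The identity $\av{[\phi_x,H_j(z)]}=0$, taken at a vertex where $\av{\phi_x}$ is largest, shows that $\av{\phi_x}\le z$ everywhere. Hence $\partial_zg_j=2(z-\av{\phi_o})\ge0$, and $\Lambda\ge|\mu|$.

\subsection{Model III}

Here the Hamiltonian is
\[
H=\sum_x\Big[\frac U2n_x(n_x-1)+(1-\mu)n_x\Big]-\sum_{\text{edges }xy}t_{xy}(a_x^\dagger a_y+a_y^\dagger a_x),\qquad t_{xy}\le1 .
\]
Let $\Phi_k(h)$ be the free energy of its restriction to $B_k$, with the source $-(\bar ha_o+ha_o^\dagger)$ added. Let $K_k$ be the smallest constant such that $\Phi_k(0)-\Phi_k(h)\le K_k|h|^2$ for all $h$. Summing over the children $x$ of $o$, put
\[
S_k=\sum_xt_{ox}^2K_{\text{age}(x)}=\frac ms\sum_{j<k}\Big(\frac ws\Big)^{2j}K_j .
\]
We show by induction that $K_k\le C(1+S_k)$.

Measure $a_o$ in the Gibbs state of the branch with source $h$. Put $Q=\E|\zeta|^2=1+\av{n_o}$. By Eq.~(\ref{cost}) the cost is at most $CQ$. Compare $\sigma_\zeta$ with the state in which $o$ is empty and the branches of its children are in their Gibbs states without source. In $\sigma_\zeta$ the child $x$ feels the source $t_{ox}\zeta$. Subadditivity therefore gives
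\begin{equation}\label{cav}
\frac U2\E|\zeta|^4\le(C+S_k)Q+2|h|\sqrt Q .
\end{equation}
Since $\E|\zeta|^4\ge Q^2$ and $Q\ge1$, we get $Q\le C(1+S_k+|h|)$.

Equation~(\ref{Bog}), with $A=a_o$ and $\Gamma$ the total particle number, gives $|\av{a_o}|\le2\beta Q|h|$. We use this for $|h|\le1$, and $|\av{a_o}|\le\sqrt Q\le Q$ for $|h|\ge1$. In both cases $|\av{a_o}|\le C(1+S_k)|h|$. Integrating $|d\Phi_k/d|h||\le2|\av{a_o}|$ proves $K_k\le C(1+S_k)$. Consequently
\[
1+S_{k+1}\le(1+S_k)\big[1+C(w/s)^{2k}\big],
\]
and $S_k$ is bounded because $w<s$.

Now make the same comparison at any vertex $v$ of the whole tree, keeping the state outside its branch. The source is replaced by $t_{vv'}\sigma_\zeta(a_{v'})$. With $Q_v=1+\av{n_v}$, Eq.~(\ref{cav}) becomes
\[
\frac U2\E|\zeta_v|^4\le CQ_v+2\sqrt{Q_vQ_{v'}} .
\]
At a vertex where $Q_v$ is largest, this gives $Q_v\le C$. It then gives $\av{n_v^2}\le\E|\zeta_v|^4\le C$ at every vertex. So Eq.~(\ref{stiff}) holds. Applying Eq.~(\ref{Bog}) to $A=a_x^\dagger a_y$ yields $\gamma_{xy}^2\le C/[1+\operatorname{dist}(x,y)]$, and Eq.~(\ref{HS}) proves Result 2(d).

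\section{Conclusion}

The dichotomy found in Ref.~\cite{YXZ} for ideal bosons extends to the Bose-Hubbard model with any finite repulsion. Heterogeneous couplings produce a condensation transition at every temperature, and homogeneous couplings never do. For any $\mu>0$ the heterogeneous gas condenses once the repulsion is weak enough, so the threshold $\mu=0$ of the ideal gas is recovered as $U\to0$.

The spectral dimension alone does not decide the interacting problem. Models II and III have the same one-particle spectrum, whose spectral dimension grows without bound with $\theta$~\cite{YXZ}. Yet only model II condenses. In model III the repulsion keeps the occupation of the hubs bounded, so the hopping energy of each edge is too small to lock phases across the tree.

Several questions remain open. We have not decided the case $\Lambda=0$, nor shown that $\Lambda>0$ excludes a condensate in model I. Our results are grand canonical at fixed $\mu$, so they do not describe the limit $U\to0$ at fixed filling. We have also not considered interacting fermions.

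\section*{Appendix}

\emph{Proof of Eq.~(\ref{EEB}).} In an eigenbasis of $H$ with Gibbs weights $\rho_n$, the left side equals $\sum_{n,n'}\rho_n|A_{n'n}|^2(E_n-E_{n'})$. Apply $x\le T(e^{\beta x}-1)$ with $x=E_n-E_{n'}$.

\medskip
\emph{Proof of Eq.~(\ref{mom}).} Choose $x,y$, possibly equal, that maximize $Q=\|\phi_x\phi_y\|^2$. Put $A=\phi_x\phi_y$ and $\nu_x=\phi_x^\dagger\phi_x$. Expand $[A,H]=[\phi_x,H]\phi_y+\phi_x[\phi_y,H]$ by Eq.~(\ref{eom}).

By maximality and the Cauchy-Schwarz inequality, $\av{A^\dagger(\phi_x-\phi_u)\phi_y}\ge0$ for every $u$, and likewise with $x$ and $y$ exchanged. So the hopping terms contribute a nonnegative amount to $\av{A^\dagger[A,H]}$, whatever the weights.

The interaction contributes at least $U\av{A^\dagger(\nu_x+\nu_y)A}$. Since $M_x,M_y\ge1$, the following inequalities hold between operators diagonal in the occupation basis:
\[
A^\dagger(\nu_x+\nu_y)A\ge A^\dagger A(\nu_x+\nu_y-4),\qquad
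\nu_x+\nu_y\ge2\sqrt{A^\dagger A},\qquad
[A,A^\dagger]\le2(\nu_x+\nu_y)+2 .
\]
For every $u$ we have $\av{\nu_u}^2\le\av{\nu_u^2}\le Q+\av{\nu_u}$, so $\av{\nu_u}\le1+\sqrt Q$. Equation~(\ref{EEB}) and Jensen's inequality now give
\[
2UQ^{3/2}\le(2\mu+4U)Q+T(4\sqrt Q+6).
\]
Thus $Q$ is bounded in terms of $U$, $\mu$ and $T$ alone.

\medskip
\emph{Proof of Eq.~(\ref{cost}).} For one mode, the dual of the map $\rho\mapsto\E\sigma_\zeta$ multiplies the Weyl operator $e^{\lambda b^\dagger-\bar\lambda b}$ by $e^{-|\lambda|^2}$. So this map is the random displacement $a_x\to a_x+\sum_iu_i(x)\xi_i$, where the $\xi_i$ are independent complex Gaussian variables with $\E|\xi_i|^2=1$. The displacement has the following effects:
\begin{itemize}
\item linear terms are unchanged;
\item $\av{n_x}$ increases by $q_x$;
\item the quadratic energy increases by $\sum_iu_i\cdot(\mathcal L-\mu)u_i$;
\item $\av{a_x^{\dagger2}a_x^2}$ increases by $4q_x\av{n_x}+2q_x^2$.
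\end{itemize}
These give the energy terms in Eq.~(\ref{cost}).

The entropy estimate is a known Wehrl-type inequality~\cite{LS}. Let $f(x)=-x\ln x$. Let $\varphi_n(\zeta)$ be an eigenbasis of $\langle\zeta|\rho|\zeta\rangle$ on the unmeasured modes, with eigenvalues $P(\zeta)\pi_n(\zeta)$. By completeness of coherent states and concavity of $f$,
\[
S(\rho)=\int\sum_n\langle\zeta,\varphi_n|f(\rho)|\zeta,\varphi_n\rangle\le\int\sum_nf(P\pi_n)=-\int P\ln P+\E S(\sigma_\zeta).
\]
Gaussian densities maximize entropy at given second moments, so $-\int P\ln P\le\sum_i(1+\ln\E|\zeta_i|^2)$. Finally $\E|\zeta_i|^2=1+\av{b_i^\dagger b_i}$, which gives the remaining terms.

\end{document}
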